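# Non-integrability of the Chaplygin ball in dimensions $n\ge 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedorov and Kozlov conjectured that the $n$-dimensional Chaplygin ball is integrable. We disprove this in the real-analytic category for every $n\ge4$ and determine all exceptions. Their equations are integrable, even allowing a change of time, only for a scalar inertia operator. After reduction by the symmetry group of the ball, they are integrable exactly for axisymmetric balls, and we solve that case explicitly. A generic ball has no analytic first integral beyond energy and angular momentum. No non-axisymmetric ball admits an analytic Hamiltonization on its momentum levels. The results hold for all physical inertia operators and for Jovanović's operators, without any small parameter.

## 1. Introduction

### The system

Let $\mathfrak g=so(n)$, with $\langle\xi,\eta\rangle=-\frac12\operatorname{tr}\xi\eta$, $v\wedge v'=vv'^T-v'v^T$ and $e_{ij}=e_i\wedge e_j$. A balanced ball with inertia operator $I$ rolls without slipping on a hyperplane with unit normal $\Gamma$. Let $D>0$ be its mass times its squared radius, and let $g\in SO(n)$ be its attitude. Put
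$$\omega=g^{-1}\dot g,\qquad \gamma=g^{-1}\Gamma,\qquad x=\sqrt D\,\gamma,\qquad P_x\xi=(\xi x)\wedge x,\qquad \mathbb I_x=I+P_x .$$
The angular momentum about the contact point is $k=\mathbb I_x\omega$. The equations of Fedorov and Kozlov [FK] (see also [J, §2]) are
$$\dot k=[k,\omega],\quad \dot\gamma=-\omega\gamma,\qquad\text{or equivalently}\qquad \mathbb I_x\dot\omega=[I\omega,\omega],\quad \dot x=-\omega x. \tag{1}$$
The motion preserves $K=\operatorname{Ad}_gk$, the energy $H=\frac12\langle k,\omega\rangle$, and a volume with density $(\det\mathbb I_x)^{-1/2}$.

Throughout, $n\ge4$ and
$$Ie_{ij}=I_{ij}e_{ij},\qquad I_{ij}=\varphi(a_i,a_j)>0, \tag{2}$$
where $a_i\in\mathbb R$ and $\varphi$ is symmetric and strictly increasing in each variable. The choice $\varphi(a,b)=a+b$ gives all physical operators $I\omega=J\omega+\omega J$. The choice $\varphi(a,b)=Dab/(D-ab)$, with $0<a,b<\sqrt D$, gives the operators of [J].

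The ball is *homogeneous* if all the $a_i$ are equal, and *axisymmetric* if at least $n-1$ of them are equal. Let $G$ be the identity component of the stabilizer of $\operatorname{diag}(a_i)$ in $SO(n)$. The motion defines a vector field $X$ on each of three phase spaces:
$$\mathcal M=\mathfrak g\times SO(n)\ni(K,g),\qquad \mathcal M_{\rm b}=\mathfrak g\times S^{n-1}\ni(k,\gamma),\qquad \mathcal M_{\rm s}=\mathfrak g\times SO(n)/G\ni (K,gG).$$
Equations (1) live on $\mathcal M_{\rm b}$. The space $\mathcal M_{\rm s}$ is the reduction of $\mathcal M$ by the symmetries of the ball.

### Previous results

For $n=3$, Chaplygin [C] integrated the problem, and Borisov and Mamaev [BM] showed that it is Hamiltonian after a change of time. Fedorov and Kozlov conjectured integrability for all $n$ (see [FK] and [G, §1]). To my knowledge, the best previous results for $n\ge4$ are the following.

* The homogeneous ball is trivially integrable. It is Hamiltonian after reduction (Hochgerner and García-Naranjo [HG]).
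* For Jovanović's operators, the zero level of the $SO(n-1)$-momentum is Hamiltonizable and integrable [J]. Hochgerner [H] gave a criterion for conformal symplecticity on that level. Both papers leave nonzero momentum open.
* For axisymmetric balls, García-Naranjo [G] solved the motions with $k\gamma=0$. He also proved Euler–Jacobi integrability of the $G$-reduced system for $n=4$.

### Results

The *rest states* are those with $\omega=0$. On a phase space of dimension $d$, call $X$ **integrable** if, on some connected neighbourhood of the set of rest states, one of the following exists.

1. Real-analytic vector fields $Y_1,\dots,Y_{d_1}$ and functions $F_1,\dots,F_{d_2}$, with $d_1+d_2=d-1$, such that
$$X\wedge Y_1\wedge\dots\wedge Y_{d_1}\not\equiv0,\qquad dF_1\wedge\dots\wedge dF_{d_2}\not\equiv0,$$
$$XF_j=Y_iF_j=0,\qquad X\wedge[X,Y_i]=X\wedge[Y_i,Y_j]=0 .$$
2. A set of $d-2$ functionally independent real-analytic first integrals.

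Condition 1 includes analytic integrability in the senses of Liouville and Bogoyavlenskij [B], after any analytic change of time. Condition 2 is Euler–Jacobi integrability. The zero vector field counts as integrable.

**Theorem A.** *Let $n\ge4$ and $D>0$, and let $I$ be as in (2).*

*(a) On $\mathcal M_{\rm b}$, and likewise on $\mathcal M$, the system is integrable if and only if the ball is homogeneous.*

*(b) On $\mathcal M_{\rm s}$, the system is integrable if and only if the ball is axisymmetric. In that case the axis moves according to the explicit formula (3), for every $K$.*

**Theorem B.** *Suppose the $a_i$ are distinct. Then every first integral on $\mathcal M$ that is real-analytic on a connected neighbourhood of the rest states is functionally dependent on $H$ and the entries of $K$. Hence every such integral of (1) is functionally dependent on $H$ and the $SO(n)$-invariants of the pair $(k,\gamma)$.*

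For $\eta\in so(n-1)$, let $\mathcal L_\eta\subset\mathcal M_{\rm b}$ be the set where the restriction of the 2-form $k$ to $\gamma^\perp$ is conjugate to $\eta$. These are the reduced momentum levels on which [HG, J, H] pose the Hamiltonization problem.

**Theorem C.** *Suppose the ball is not axisymmetric. Let $\pi$ be any real-analytic Poisson structure on $\mathcal M_{\rm b}$ whose symplectic leaves are the $\mathcal L_\eta$. Then there are no real-analytic functions $f>0$ and $\mathcal H$ with $fX=\pi^\sharp d\mathcal H$.*

These theorems do not exclude integrability on special invariant subvarieties, such as the one in [J]. They make no claim about merely smooth invariants, and Theorem C does not treat axisymmetric balls.

The proofs use the monodromy method of Ziglin [Z], Morales-Ruiz–Ramis–Simó [MRS] and Ayoul–Zung [AZ]. There are two additional ingredients. A continuation lemma makes complex monodromy obstruct *real*-analytic invariants. A family of complex steady rotations has an explicitly computable logarithm in its variational equation.

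## 2. The integrable cases

**Homogeneous balls.** Here $\dot\omega=0$. On $\mathcal M$, take the commuting fields $\dot\omega=0$, $\dot g=g\omega^{2j-1}$, for $1\le j\le\lfloor n/2\rfloor$. As integrals, take a maximal independent set of entries of $\omega$ and $\operatorname{Ad}_g\omega$. On $\mathcal M_{\rm b}$, take the induced fields, the entries of $\omega$, and $(\gamma,\omega^{2j}\gamma)$ for $1\le j<n/2$. On $\mathcal M_{\rm s}$ we have $X=0$.

**Axisymmetric balls.** Let $a_1\ne a_2=\dots=a_n$, and put $c=I_{12}$, $b=I_{23}$. Then $SO(n)/G$ is the sphere of axes $e=ge_1$. With $\Omega=\operatorname{Ad}_g\omega$ and $v=\Omega\Gamma$, we have $\dot e=\Omega e$ and
$$K=b\Omega+(c-b)\,\dot e\wedge e+D\,v\wedge\Gamma .$$
Put $z=(e,\Gamma)$ and $\sigma=(\dot e,\Gamma)=-(v,e)$. As in the inversion of $\mathbb I_x$ in [G], apply $K$ to $e$ and to $\Gamma$:
$$Ke=c\dot e+Dzv+D\sigma\Gamma,\qquad K\Gamma=(b+D)v+(c-b)(z\dot e-\sigma e),\qquad(\Gamma,Ke)=(c+D)\sigma .$$
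Eliminating $v$ and $\sigma$ gives $\varrho\,\dot e\equiv Le\pmod{\mathbb Re}$, where
$$\varrho=c-\frac{(c-b)Dz^2}{b+D}>0,\qquad L=S_1KS_2,\qquad S_1=1-\frac{D\,\Gamma\Gamma^T}{c+D},\qquad S_2=1-\frac{D\,\Gamma\Gamma^T}{b+D}.$$
The matrix $L$ is constant in time. Therefore
$$e=\frac{\exp(t'L)e_0}{|\exp(t'L)e_0|},\qquad dt=\varrho\,dt'. \tag{3}$$

The matrices $S_1,S_2$ commute and are positive definite. The map $K\mapsto L$ is an isomorphism onto the matrices that are skew for the inner product $(v,v')_*=(S_1^{-1}S_2v,v')$.

The linear fields $L^{2j-1}$, $1\le j\le\lfloor n/2\rfloor$, induce commuting fields on the sphere of rays, and the first of them is $\varrho X$. They preserve $K$ and the functions $(e,L^{2j}e)_*/(e,e)_*$ for $1\le j<n/2$. These fields and functions are independent when $L$ has simple spectrum and $e$ has a nonzero component in each eigenspace. So $X$ is integrable on $\mathcal M_{\rm s}$.

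## 3. Real-analytic invariants and complex holonomy

Each phase space has the form $\mathfrak g\times Q\ni(p,q)$, with $Q$ a compact homogeneous space. The velocity $\dot q$ is a surjective linear function of $p$, and $\dot p$ is quadratic in $p$ or zero. The field $X$ is holomorphic on $\mathfrak g_{\mathbb C}\times Q^\circ$, where
$$Q^\circ=\{q\in Q_{\mathbb C}:\det\mathbb I_x\ne0\}.$$
All scalar products are extended bilinearly.

Suppose $X(z_0)\neq0$, and suppose the solution through $z_0$, continued along a path in complex time, traces a loop $\lambda$. The flow along this path is a germ $\phi_\lambda$ fixing $z_0$ and preserving $X$. The germ it induces on the local space of orbits is the *holonomy* of $\lambda$.

**Lemma 1.** *Let $\mathcal T$ be a holomorphic tensor field on a set $\{|p|<R\}\times\mathcal U\ni z_0$, with $\mathcal U\subset Q^\circ$ open and $L_X\mathcal T=0$. If the projection of $\lambda$ is contractible in $Q^\circ$, then $\phi_\lambda^*\mathcal T=\mathcal T$.*

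*Proof.* Dilations of $p$ multiply $X$ by constants. So each homogeneous component of $\mathcal T$ under dilations is invariant under $X$. We may therefore assume that $\mathcal T$ is polynomial in $p$.

Let $\phi$ be the time-one map, defined near the rest states. We apply the implicit function theorem, using the surjectivity of $p\mapsto\dot q$. Every point of $Q^\circ$ has a connected neighbourhood $\mathcal U_0$ carrying a holomorphic map $p(q,q_1)$, $q,q_1\in\mathcal U_0$, such that $p(q_1,q_1)=0$ and $\phi(p(q,q_1),q)$ lies over $q_1$.

Suppose $\mathcal T$ is given over a neighbourhood of $q_1$. Then $\phi^*\mathcal T$ is defined near the graph of $p(\cdot,q_1)$, and it equals $\mathcal T$ near $(0,q_1)$. By the identity theorem, its $p$-derivatives of high order vanish near the whole graph. Its Taylor polynomial in $p$ about $p(q,q_1)$ thus extends $\mathcal T$ to $\mathfrak g_{\mathbb C}\times\mathcal U_0$.

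Hence $\mathcal T$ continues along every path in $Q^\circ$ and remains invariant. By the monodromy theorem it returns to itself along the projection of $\lambda$. ∎

A real-analytic tensor defined near the rest states extends holomorphically to $\{|p|<R\}\times\mathcal U$, where $\mathcal U$ is a complex neighbourhood of $Q$. After a dilation, $R$ is as large as we wish. The statements of our theorems are unaffected by dilations, so we always make this normalization.

The next lemma is a version of the criterion in [MRS, AZ].

**Lemma 2.** *If $X$ is integrable, with data holomorphic on a set as in Lemma 1, then the holonomies of loops with contractible projection form a virtually abelian group.*

*Proof.* Under condition 1, apply Lemma 1 to $F_j$ and $X\wedge Y_i$. Under condition 2, apply it to the $F_j$ and to the bivector dual to $dF_1\wedge\dots\wedge dF_{d-2}$ under the invariant volume. Near $z_0$ this bivector has the form $X\wedge Y_1$.

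In both cases the local orbit space carries commuting fields $Y_i$ and common integrals $F_j$. They are generically independent, their total number is the dimension of that space, and they are preserved by the group.

Let $G_m$ be the Zariski closure of the group of $m$-jets. The maps $G_{m+1}\to G_m$ are onto, with unipotent and hence connected kernels. So the germs whose linear part lies in $G_1^0$ form a subgroup of finite index, and their $m$-jets lie in $G_m^0$ for all $m$. It suffices to show that each $\operatorname{Lie}G_m$ is abelian.

An element of $\operatorname{Lie}G_m$ lifts to a formal vector field $\xi\in\varprojlim\operatorname{Lie}G_m$. This field satisfies $\xi F_j=0$ and $[\xi,Y_i]=0$. Over the fraction field of formal power series, it follows that $\xi=\sum f_iY_i$ with $Y_jf_i=0$. Any two such fields commute. ∎

We also use the following standard fact.

**(F)** Let $A(z)$ be holomorphic at $0$, and suppose no two eigenvalues of $A(0)$ differ by a nonzero integer. Then $z\,dv/dz=A(z)v$ has a fundamental matrix $\Psi(z)z^{A(0)}$, with $\Psi$ holomorphic and $\Psi(0)=1$. The matrix $\Psi$ depends analytically on parameters.

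## 4. Complex steady rotations

In this section $a_1\ne a_2$. Put
$$\omega_0=e_{12},\qquad c=I_{12},\qquad \ell=e_1+ie_2,\qquad \mathbb R^{n-2}=\operatorname{span}(e_3,\dots,e_n).$$
Then $\omega_0\ell=i\ell$ and $(\ell,\ell)=0$. For $y\in\mathbb R^{n-2}$ with $|y|^2=D$, equations (1) have the solution
$$\omega=\omega_0,\qquad x=s\ell+y,\qquad s=s_0e^{-it},\qquad g=g_0e^{t\omega_0}. \tag{4}$$
We take $s_0\neq0$ small with $\arg s_0=\pi/4$, and we take $g_0\in SO(n,\mathbb C)$ close to a real rotation. Let $z_0$ be the initial point of (4). On all three phase spaces, $X(z_0)\neq0$.

### The variational equation

Vary $g$ by $\delta g=g\zeta$, keeping $K$ fixed. Then $\delta k=[k,\zeta]$ and $\delta x=-\zeta x$. Equivariance of $(x,\omega)\mapsto P_x\omega$ gives
$$\mathbb I_x\,\delta\omega=[I\omega,\zeta]+P_x[\omega,\zeta]. \tag{5}$$
Along (4) we have $\delta\omega=\dot\zeta+[\omega_0,\zeta]$, so
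$$\mathbb I_x\dot\zeta=-(I-c)[\omega_0,\zeta]. \tag{6}$$

Write
$$\zeta=\zeta_0\omega_0+\ell\wedge\alpha+\bar\ell\wedge\beta+r,\qquad\alpha,\beta\in\mathbb C^{n-2},\quad r\in so(n-2,\mathbb C).$$
A prime will denote $s\,d/ds$. For $a=1,2$ let $I_a=\operatorname{diag}(I_{a3},\dots,I_{an})$, and define
$$\Delta=\tfrac12(I_1-I_2),\qquad\mu=\tfrac12(I_1+I_2)-c,\qquad C=c+yy^T,\qquad M=\mu+C,$$
$$\Theta v=(I+P_y)^{-1}(v\wedge y),\qquad Bv=v+c^{-1}(y,v)y-(\Theta v)y .$$
The matrix $\Delta$ is invertible by (2). The image of $\Theta$ is
$$\mathcal D_y=\{r\in so(n-2):Ir\in\mathbb R^{n-2}\wedge y\}.$$
The matrix $B$ is symmetric, because $(v_1,(\Theta v_2)y)=\langle v_1\wedge y,\Theta v_2\rangle$. It is positive definite, because for $r=\Theta v$ we have $|v|^2-(v,ry)=|v-ry|^2+\langle Ir,r\rangle$.

Equation (6) reads $\mathbb I_x\zeta'=(I-c)(\ell\wedge\alpha-\bar\ell\wedge\beta)$. To expand it, use
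$$\zeta x=(is\zeta_0+(\alpha,y))\ell+(\beta,y)\bar\ell+ry-2s\beta,\qquad\bar\ell\wedge\ell=2i\omega_0.$$
The components along $\omega_0$ and $so(n-2)$ give
$$c\,\zeta_0'=-2is(\beta',y),\qquad r'=2s\,\Theta\beta'. \tag{7}$$
After substituting (7), the remaining components give
$$M\alpha'+(\Delta+2s^2B)\beta'=\mu\alpha-\Delta\beta,\qquad \Delta\alpha'+M\beta'=\Delta\alpha-\mu\beta. \tag{8}$$

Set
$$\rho=\alpha+\Delta^{-1}M\beta,\qquad Z=M\Delta^{-1}M-\Delta,\qquad S=[yy^T,\mu\Delta^{-1}].$$
Then (8) becomes
$$\rho'=\rho-\Delta^{-1}(M+\mu)\beta,\qquad (Z-2s^2B)\beta'=C\rho-(Z+S)\beta. \tag{9}$$
This is a system on $W=\mathfrak g_{\mathbb C}/(\mathbb C\omega_0\oplus so(n-2,\mathbb C))$. We write $A(u)$ for its coefficient matrix, where $u=s^2$. If $y_j=0$, the variables with index $j$ decouple from the others.

The matrix $S$ is skew. The matrix $Z=(M+\Delta)\Delta^{-1}(M-\Delta)$ is real and symmetric. It is invertible, because $M\pm\Delta$ are the positive matrices $I_a+yy^T$. So the roots $u$ of $\det(Z-2uB)$ are real and nonzero. They give exactly the points of (4) at which $\det\mathbb I_x=0$. Remove these points and $0$ from the $s$-plane.

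Let $\tau$ be the small circle through $s_0$. Let $\upsilon$ be the loop that goes out along $\arg s=\pi/4$, goes once round a large circle, and returns. Let $T$ and $U$ be the corresponding monodromies of (6) on $\mathfrak g_{\mathbb C}/\mathbb C\omega_0$. They depend analytically on $y$.

Call a loop *admissible* if it lies in the normal subgroup generated by $\tau^2$. The projection of $\tau$ is close to a real loop in $SO(n)$, and $\pi_1SO(n)=\mathbb Z/2$. So admissible loops have contractible projection, and **Lemmas 1 and 2 apply to them**.

### The logarithm at infinity

**Lemma 3.** *We have $U=1+\Phi$, where $\Phi$ factors through $W$ and has image $\mathcal D_y\otimes\mathbb C$. For all integers $m$,*
$$UT^mU^{-1}=T^m+\Phi(T^m-1). \tag{10}$$

*Proof.* The matrix $A(u)$ is holomorphic at infinity. Its value $A(\infty)=\begin{pmatrix}1&*\\0&0\end{pmatrix}$ is a projection onto the $\rho$-space. In the variable $u$ the exponents are $0$ and $\frac12$. By (F), there is a fundamental matrix $\Psi(s^{-2})s^{A(\infty)}$.

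Thus all solutions of (9) are single-valued near $s=\infty$. They satisfy $\rho=\rho_1s+O(1)$ and $\beta=O(1)$, where $\rho_1\in\mathbb C^{n-2}$ is arbitrary. By (7) and (9),
$$r'=-\Theta B^{-1}C\rho_1+O(1/s).$$
Going round infinity therefore adds
$$\Phi\zeta=-2\pi i\,\Theta B^{-1}C\rho_1 \tag{11}$$
to $r$. Elements of $so(n-2,\mathbb C)$ are constant solutions of (6). Hence $T\Phi=\Phi$ and $\Phi^2=0$, which gives (10). ∎

### The exponents at zero

At $s=0$, for $\zeta=e_1\wedge v_1+e_2\wedge v_2$, equation (6) is
$$(I_1+yy^T)\dot v_1=-(I_1-c)v_2,\qquad(I_2+yy^T)\dot v_2=(I_2-c)v_1 .$$
So $A(0)$ has eigenvalues $\pm\nu_j$, where the $\nu_j^2$ are the eigenvalues of
$$N=(I_1+yy^T)^{-1}(I_1-c)(I_2+yy^T)^{-1}(I_2-c).$$
The eigenvalues of $T$ on $W$ are $e^{\pm2\pi i\nu_j}$. At $y^0=\sqrt D\,e_3$,
$$\nu_3^2=\frac{(I_{13}-c)(I_{23}-c)}{(I_{13}+D)(I_{23}+D)},\qquad \nu_l^2=\Big(1-\frac c{I_{1l}}\Big)\Big(1-\frac c{I_{2l}}\Big)\quad(l\ge4). \tag{12}$$

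**Lemma 4.** *Let $a_3\ne a_4$ and $y=\sqrt D(\cos\theta\,e_3+\sin\theta\,e_4)$. Let $N_\theta$ be the $(3,4)$-block of $N$. Then $\operatorname{tr}N_\theta\not\equiv0$. Each nonzero number is an eigenvalue of $N_\theta$ for only finitely many $\theta$ modulo $2\pi$.*

*Proof.* Work with $2\times2$ blocks. The matrix $N_\theta$ is a rational function on the irreducible complex conic $y_3^2+y_4^2=D$. With $\tilde y=(-y_4,y_3)^T$,
$$(I_a+yy^T)^{-1}=\frac{\operatorname{adj}I_a+\tilde y\tilde y^T}{\det I_a+(I_a\tilde y,\tilde y)}.$$
At a point at infinity of the conic this tends to $vv^T/(I_av,v)$, where $v=(1,\pm i)^T$. Here $(I_av,v)=I_{a3}-I_{a4}\ne0$. Since $(v,v)=0$, the limit of $N_\theta$ has rank one and trace $1$.

It remains to exclude that $1$ is an eigenvalue for all $\theta$. In that case $A(0)$ would have an eigenvector $(\rho,\beta)$ with eigenvalue $1$. By (9), $(M+\mu)\beta=0$, and $\beta\ne0$ because $C$ is invertible. But
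$$\det(M+\mu)=\det(I_1+I_2-c+yy^T)$$
is nonconstant in $\theta$, since $I_{13}+I_{23}\ne I_{14}+I_{24}$. ∎

For such $y$, the space $\mathfrak l=so(4,\mathbb C)/\mathbb C\omega_0$ is invariant under monodromy, and $\Phi\mathfrak l=\mathbb Ce_{34}$ by (11). Let $\Lambda\subset\mathfrak l$ be the sum of the generalized eigenspaces of $T$ whose eigenvalues are not roots of unity.

**Lemma 5.** *If the ball is not axisymmetric, one can choose the numbering of the axes and $\theta$ so that $a_1\ne a_2$, $a_3\ne a_4$ and $\Phi\Lambda=\mathbb Ce_{34}$.*

*Proof.* By Lemma 4, for all but countably many $\theta$ the block has a nonzero exponent, and none of its nonzero exponents is rational. Call such $\theta$ good. For good $\theta$ we have $\Lambda=(T-1)^5\mathfrak l$ and $\dim\Lambda\ge2$.

*Suppose the $a_i$ take exactly two values.* Each value occurs at least twice, so we can arrange $a_1=a_3\ne a_2=a_4$. Then $I_{14}=I_{23}=c$. Hence $e_{13},e_{24},e_{34}$ are constant solutions of (6), and $\Phi$ kills them. For good $\theta$ they span a complement of $\Lambda$. So $\Phi\Lambda\neq0$.

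*Suppose the $a_i$ take at least three values.* Choose three axes with distinct values, and give any other axis the number $3$. One of the two largest of the three chosen values differs from $a_3$. Call it $a_4$, and call the other two $a_1,a_2$.

By (12), at $\theta=0$ either $\nu_4^2<0$ or $0<\nu_4^2<1$. So $T-1$ is invertible on the decoupled plane of $W$ with index $4$. By (11), $\Phi$ is nonzero on that plane. Thus $\Phi(T-1)^5\ne0$ on $\mathfrak l$ at $\theta=0$. By continuity, the same holds for small good $\theta$. ∎

## 5. Proof of Theorem A

Section 2 proves the "if" statements. Suppose now that $X$ is integrable and the ball is not homogeneous. By Lemma 2, for a solution (4) there is an even $m>0$ such that
$$\text{the holonomies of }\tau^m\text{ and }\upsilon\tau^m\upsilon^{-1}\text{ commute.} \tag{13}$$

### Non-axisymmetric balls, on all three spaces

Choose the data as in Lemma 5. By (10), the additive commutator of $UT^mU^{-1}$ and $T^m$ is $\Phi(T^m-1)^2$. This operator maps $\Lambda$ onto $\mathbb Ce_{34}$.

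The natural map from $\mathfrak l$ to the normal space of the orbit at $z_0$ intertwines monodromy and linear holonomy. It does not kill $e_{34}$:

* On $\mathcal M$, the map is injective.
* On $\mathcal M_{\rm s}$, we have $e_{34}\notin\operatorname{Lie}G_{\mathbb C}+\mathbb Ce_{12}$, since $a_3\ne a_4$.
* On $\mathcal M_{\rm b}$, the vectors $e_{34}x=e_{34}y$ and $\omega_0x=is_0\ell$ are independent.

This contradicts (13).

### Axisymmetric, non-homogeneous balls, on $\mathcal M$ and $\mathcal M_{\rm b}$

Here we test (13) at nearby steady rotations. Let $a_1\ne a_2=\dots=a_n$, $b=I_{23}$ and $y=y^0$. Let $Y$ generate the symmetry $g\mapsto ge^{te_{34}}$.

For small $w$, let $z_w$ be the state with attitude $g_0$ and angular velocity $\omega_w=e_{12}+we_{34}$. Since $[I\omega_w,\omega_w]=0$, the solution of $X-wY$ through $z_w$ has $g=g_0e^{t\omega_0}$. By (5), its variational equation at fixed $K$ is
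$$\mathbb I_x\dot\zeta=-(I-c)[\omega_0,\zeta]+w(b+P_x)[e_{34},\zeta].$$
This equation preserves $so(4,\mathbb C)$ and $\operatorname{span}(e_{23},e_{24})$. It has the constant solutions $e_{12}$ and $e_{34}$. Let $T_w,U_w$ be its monodromies on
$$so(4,\mathbb C)/\operatorname{span}(e_{23},e_{24},\omega_w),$$
a space with basis $e_{13},e_{14},e_{34}$.

At $s=0$, the plane $\operatorname{span}(e_{13},e_{14})$ is invariant in this quotient. The equation on it is
$$(c+yy^T)\dot v_1=w(b+yy^T)e_{34}v_1 .$$
The exponents are therefore $0$ and $\pm\kappa w$, where $\kappa^2=\dfrac{b(b+D)}{c(c+D)}$.

With $\Psi$ as in (F), put $\Lambda_w=\Psi(s_0,w)\operatorname{span}(e_{13},e_{14})$. This plane is complementary to $\mathbb Ce_{34}$, and it is continuous in $w$, including at $w=0$. By (11), $U_0\Lambda_0\ne\Lambda_0$. Hence $U_w\Lambda_w\ne\Lambda_w$ for small $w$.

For small $w\ne0$, the operators $T_w^m-1$ and $U_wT_w^mU_w^{-1}-1$ both have kernel $\mathbb Ce_{34}$. Their images are the distinct complements $\Lambda_w$ and $U_w\Lambda_w$. Their products in the two orders thus have different images, so they do not commute.

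Let $\lambda$ be the commutator of the two loops in (13). Its total complex time is zero, so the flows of $X$ and $X-wY$ along it coincide. We have shown that $d\phi_\lambda(z_w)$ is not the identity modulo $X(z_w)$, for $w$ arbitrarily small. So the holonomy germ of $\lambda$ at $z_0$ is nontrivial. This contradicts (13) on $\mathcal M$.

The same conclusion holds on $\mathcal M_{\rm b}$ if $\zeta\mapsto([k,\zeta],-\zeta x)$ is injective on $so(4,\mathbb C)$ at $z_0$, and hence at $z_w$. If $\zeta x=0$, then $[k,\zeta]=(c+P_x)[\omega_0,\zeta]$. The operator $c+P_x$ is invertible, because $P_x^2=DP_x$. So the kernel lies in $\operatorname{span}(e_{12},e_{34})$, where $\zeta x=0$ forces $\zeta=0$. ∎

## 6. Proof of Theorem B

Number the axes so that
$$a_1<a_3<a_2<a_4<\dots<a_n .$$
Then $I_{13}<c<I_{23}$, and $I_{1l},I_{2l}>c$ for $l\ge4$. By (12), for real $y$ near $y^0$,
$$\nu_3^2<0<\nu_4^2<\dots<\nu_n^2<1 .$$
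Apply (F) in the variable $u$. System (9) has a basis of solutions of the form $s^{\pm\nu_j}$ times a power series in $u$, depending analytically on $y$. Let $w_j^\pm$ be the corresponding coordinates on $W$, and let $W_j$ be the corresponding planes.

**The invariant quadratic form.** On the level of $K$ containing (4), we have $k=(c+P_x)v$ with $v=\operatorname{Ad}_{g^{-1}g_0}\omega_0$. With $E=I-c$,
$$2H=\langle(c+P_x)v,v\rangle-\langle v,(E-E\,\mathbb I_x^{-1}E)v\rangle .$$
The first term is constant on this level, and $E\omega_0=0$. Hence $H=H(z_0)+h(\zeta)+O(\zeta^3)$ along (4), where
$$2h(\zeta)=-\langle[\omega_0,\zeta],(E-E\,\mathbb I_x^{-1}E)[\omega_0,\zeta]\rangle .$$
The form $h$ is a first integral of (9), with coefficients rational in $u$. At $s=0$, $y=y^0$ it is diagonal in the basis $e_{1j},e_{2j}$, with nonzero entries. So it is nondegenerate on $W$. It pairs only solutions with opposite exponents, so we can normalize $h=\sum_jw_j^+w_j^-$.

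Let $\mathfrak t\subset so(W,h)$ be the diagonal Cartan subalgebra, with weights $\pm\varepsilon_j$.

**Independence of the exponents.** Suppose $n_0+\sum n_j\nu_j\equiv0$ near $y^0$, with integer coefficients. Taking imaginary parts gives $n_3=0$. On the arc $y\in\operatorname{span}(e_3,e_l)$, the exponent $\nu_l$ is nonconstant by Lemma 4, while $\nu_j$ is constant for $j\neq3,l$. So $n_l=0$ for all $l\geq4$, and the relation is trivial.

Consequently, for a dense set of $y$, the powers of $T^2$ on $W$ are Zariski dense in $\exp\mathfrak t$.

**Lemma 6.** *Let $l\ge4$ and $y=\sqrt D(\cos\theta\,e_3+\sin\theta\,e_l)$, with $\theta\neq0$ small. Then the monodromy of (9) on $W_3\oplus W_l$ does not normalize the restriction of $\mathfrak t$ to this space.*

*Proof.* Work with $(3,l)$-blocks. We have $\mu^2-\Delta^2=(I_1-c)(I_2-c)$, so
$$|\mu_3/\Delta_3|<1<|\mu_l/\Delta_l|.$$
Hence $S\ne0$. Since $\Delta$ is definite, the matrix $R=\Delta-\mu^2\Delta^{-1}$ is indefinite.

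Suppose the monodromy normalizes $\mathfrak t$. Then it permutes the planes $W_3$ and $W_l$.

A real congruence brings $B$ to $1$ and $Z$ to $\operatorname{diag}(2u_1,2u_2)$. From (9), the residue at $u_i$ in the $u$-plane has eigenvalues

* $0,0,0,\frac12$ if $u_1\ne u_2$;
* $0,0,\frac12\pm i\sigma$, with $\sigma$ real and nonzero, if $u_1=u_2$.

The local monodromy has trace $2$ or $2-2\cosh2\pi\sigma$, respectively. A map exchanging the two planes has trace zero. So these local monodromies preserve each plane, as does the monodromy at $u=0$.

The projection $\Pi(u)$ onto $W_3$ along $W_l$ is therefore a single-valued horizontal endomorphism. Fact (F) applies at $0,u_1,u_2,\infty$. At each of these points, a matrix commuting with the local monodromy also commutes with the exponent matrix. So $\Pi$ is holomorphic on the Riemann sphere. Thus it is constant and commutes with every $A(u)$.

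The matrix $A(0)$ is invertible, and
$$A(0)A(u)^{-1}=\operatorname{diag}(1,\ 1-2uZ^{-1}B).$$
Hence $\Pi=\operatorname{diag}(\Pi_1,\Pi_2)$, and $\Pi_2$ commutes with $Z^{-1}B$. It also commutes with the following matrices formed from the blocks of $A(0)$:
$$A_{22}=-1-Z^{-1}S,\qquad A_{21}A_{12}=-Z^{-1}(M-\mu)\Delta^{-1}(M+\mu)=-Z^{-1}(Z+S+R).$$
So $\Pi_2$ commutes with $B^{-1}S$ and $B^{-1}R$. In a $B$-orthonormal basis, these are a nonzero skew matrix and a nonscalar real symmetric matrix of size two. Therefore $\Pi_2$ is scalar. Since $A_{21}=Z^{-1}C$ is invertible, $\Pi$ is scalar, which is a contradiction. ∎

For $b\in SO(n-2)$ near $1$, replacing $g_0$ by $g_0b$ in (4) gives the solution with $y=b^{-1}y^0$. All these solutions have the same spatial momentum $K_0$.

**Lemma 7.** *Let $f_b$ be polynomials of bounded degree on $W$, analytic in $b$ near $1$. If each $f_b$ is invariant under the monodromy of admissible loops, then $f_b$ is a polynomial in $h$.*

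*Proof.* By density and continuity, $f_b$ is annihilated by $\mathfrak t$ and by all its conjugates under monodromy. In particular, $f_b$ is a polynomial in the products $h_j=w_j^+w_j^-$. Its annihilator in $so(W,h)$ is a Lie algebra containing $\mathfrak t$, so it is a sum of $\mathfrak t$ and root spaces.

Fix $l\geq4$. By Lemma 6, at some $b$ arbitrarily close to $1$, a conjugate of an element of $\mathfrak t$ has a nonzero component along a root $\pm\varepsilon_3\pm\varepsilon_l$. With the loop held fixed, this persists on an open set of $b$. There the corresponding root vector annihilates $f_b$. That is,
$$w_3^\pm w_l^\pm\,(\partial f_b/\partial h_3-\partial f_b/\partial h_l)=0$$
for some choice of the two signs. By analyticity, the two derivatives agree for all $b$. This holds for every $l$, so $f_b$ depends only on $\sum h_j=h$. ∎

**Lemma 8.** *Let $\mathcal D$ be the distribution on $SO(n-2)$ given, in the left trivialization, by $\mathcal D_y$ with $y=b^{-1}y^0$. Every analytic germ $\psi$ at $1$ annihilated by $\mathcal D$ is constant.*

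*Proof.* Let $SO(n-3)$ be the stabilizer of $e_3$. In the left-invariant metric $I$, the distribution $\mathcal D$ is the orthogonal complement of the cosets $SO(n-3)b$. It is invariant under left translation by $SO(n-3)$. Every point near $1$ is joined to $SO(n-3)$ by a short curve tangent to $\mathcal D$. So, by left translation, it suffices to prove that $d\psi_1(e_{jl})=0$ for $4\le j<l$ and every such $\psi$.

Consider the subgroup $SO(3)$ acting on $e_3,e_j,e_l$. In vector notation, $\mathcal D$ induces on it the plane field $\vartheta=0$, where
$$\vartheta=A_1y_1\omega_1+A_2y_2\omega_2+A_3y_3\omega_3.$$
Here the $A_i>0$ are the three moments of inertia and the $\omega_i$ are the Maurer–Cartan forms.

Use $dy=y\times\omega$ and $d\omega_3=-\omega_1\wedge\omega_2$. When $y$ lies on the third axis, $d\vartheta=y_3(A_1+A_2-A_3)\,\omega_1\wedge\omega_2$. The other two axes give the cyclic permutations. The three numbers of the form $A_1+A_2-A_3$ have positive sum, so $\vartheta\wedge d\vartheta\not\equiv0$.

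By analyticity, the plane field is contact on a dense open set. Hence $\psi$ is constant on this subgroup near $1$. ∎

**End of the proof.** We use Poincaré's subtraction argument. Let $F$ be an analytic first integral. Identify $W$ with the span of the $e_{1j},e_{2j}$, $j\ge3$, and take the transversal
$$\Sigma=\{(K,\ g_0b\exp\zeta):\ b\in SO(n-2,\mathbb C),\ \zeta\in W\}$$
near $z_0$. Let $\Sigma_0=\Sigma\cap\{K=K_0\}$ and $\tilde H=H-H(z_0)$.

Consider the holonomies of admissible loops at the points $(K_0,g_0b)$ with $b$ real. They preserve $K$, $H$ and $F$. They fix $\Sigma_0\cap\{\zeta=0\}$ pointwise.

*Claim. Every holomorphic function $f$ near $z_0$ on $\Sigma_0$ that is invariant under these holonomies is a holomorphic function of $\tilde H$.*

Suppose $f=O(\zeta^m)$ for some $m\ge0$. By Lemma 7, its term of degree $m$ vanishes if $m$ is odd. If $m$ is even, then
$$f=\psi(b)\tilde H^{m/2}+O(\zeta^{m+1}).$$
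By (10), the admissible loop $\upsilon\tau^2\upsilon^{-1}\tau^{-2}$ has monodromy $1+\Phi(1-T^{-2})$. Its holonomy is therefore
$$(b,\zeta)\mapsto\Big(b\exp\big(\Phi(1-T^{-2})\zeta+O(\zeta^2)\big),\ \zeta+O(\zeta^2)\Big).$$
This map preserves both $f$ and $\tilde H$. Comparing terms of degree $m+1$ gives
$$d\psi\big(\Phi(1-T^{-2})\zeta\big)=0.$$
For a dense set of $b$, the operator $1-T^{-2}$ is invertible on $W$. By Lemmas 3 and 8, $\psi$ is constant.

Subtracting $\psi\tilde H^{m/2}$ and repeating, we find that $f$ is a formal power series in $\tilde H$. The series converges, as one sees by restricting to a curve on which $\tilde H=t^2$. This proves the claim.

Now suppose $F-F_m(K,H)=O(|K-K_0|^m)$ on $\Sigma$ for some holomorphic $F_m$. This holds for $m=0$ with $F_0=0$. The Taylor coefficients of degree $m$ in $K-K_0$ are invariant functions on $\Sigma_0$. By the claim, they are functions of $H$. Absorbing them into $F_m$ gives $F_{m+1}$.

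Therefore $dF\wedge dH\wedge\bigwedge_{i<j}dK_{ij}$ vanishes to infinite order at $z_0$. By analyticity it vanishes identically.

The statement on $\mathcal M_{\rm b}$ follows, because the levels of $K$ project onto the $SO(n)$-orbits of pairs $(k,\gamma)$. ∎

## 7. Proof of Theorem C

Suppose $fX=\pi^\sharp d\mathcal H$. Then $L_{fX}\pi=0$, and wedging with $X$ gives $L_X(X\wedge\pi)=0$.

Choose (4) as in Lemma 5. Let $V$ be the normal space of the orbit at $z_0$ in the complexification of $\mathcal M_{\rm b}$. Write $T,U$ also for the linear holonomies on $V$. By Lemma 1, the image $\bar\pi\in\bigwedge^2V$ of $\pi$ is invariant under $T^2$ and $UT^2U^{-1}$.

Write $V=V^1\oplus V'$, where $V^1$ is the generalized $1$-eigenspace of $T^2$ and $V'$ is the sum of the other generalized eigenspaces. By Lemma 5 and Section 5, there is a vector $v$, the image of an element of $\Lambda$, with
$$v\in V',\qquad U^{-1}v=v-e,\qquad 0\ne e\in V^1. \tag{14}$$
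Here $e$ is the image of $e_{34}$.

**Step 1: $UV^1=V^1$.** For an arbitrary variation of (1), the quantity $\xi=\delta\omega$ satisfies the closed equation
$$\mathbb I_x\dot\xi=-[\omega_0,(I-c)\xi].$$
Decompose $\xi$ as we decomposed $\zeta$. Its components $\alpha,\beta$ satisfy (8), with the right-hand sides replaced by $\mu\alpha+\Delta\beta$ and $-\Delta\alpha-\mu\beta$.

The coefficient matrix of this system is holomorphic in $s^{-2}$ at infinity, with value $\begin{pmatrix}-1&*\\0&0\end{pmatrix}$. By (F) in the variable $u$, the loop $\upsilon$ acts trivially on $(\alpha,\beta)$. Thus $(U-1)V$ lies in the invariant subspace $\alpha=\beta=0$.

On that subspace, $\xi$ is constant and commutes with $\omega_0$, and
$$\delta x=e^{-t\omega_0}(\delta x_0-t\xi x_0).$$
So $T$ is unipotent there. Hence $(U-1)V\subset V^1$, which proves Step 1.

**Step 2: $v\in\operatorname{im}\bar\pi^\sharp$.** Consider the real-analytic submanifold on which $k|_{\gamma^\perp}$ has rank $2$. It is a union of leaves of equal dimension, and each leaf is $SO(n)$-invariant. So along it $\pi$ has constant rank, and the image of $\pi^\sharp$ contains all vectors $([k,\zeta],-\zeta\gamma)$.

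Both properties extend to its complexification near the real point $(c\omega_0,y/\sqrt D)$. This complexification contains $z_0$ for small $s_0$. Hence $v$ is represented by $\pi^\sharp\chi$ for some covector $\chi$ at $z_0$.

The function $\mathcal H$ is a first integral. So $d\mathcal H$ is a $T^2$-invariant functional on $V$, and it vanishes on $V'$. Therefore $\chi(fX)=-d\mathcal H(v)=0$. Thus $\chi\in V^*$ and $v=\bar\pi^\sharp\chi$.

**Step 3: the contradiction.** Invariance under $T^2$ gives
$$\bar\pi^\sharp(\operatorname{Ann}V^1)\subset V',\qquad\bar\pi^\sharp(\operatorname{Ann}V')\subset V^1.$$
By Step 2, it follows that $v\in\bar\pi^\sharp(\operatorname{Ann}V^1)$.

By Step 1, the corresponding decomposition for $UT^2U^{-1}$ is $V^1\oplus UV'$. So we also have $\bar\pi^\sharp(\operatorname{Ann}V^1)\subset UV'$. Hence $U^{-1}v\in V'$, which contradicts (14). ∎
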